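\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title{Multi-parameter cinematic curvature without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Chen, Guo and Yang on maximal operators along plane curves with multi-parameter cinematic curvature. It covers variable coefficients and gives high frequency decay. Decoupling is replaced by van der Corput's lemma and a single recursion in the length of the arcs.
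\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth bump function $\varphi$ on $\R$. A model for the operators in this paper is
\begin{equation}
\sup_{|v_1|\le 1,\ 1\le v_2\le 2}\Big|\int_\R f(x-\theta,y-v_1\theta-v_2\theta^3)\varphi(\theta)\,d\theta\Big|.
\end{equation}
If the cubic term is deleted, Nikodym sets rule out any $L^p$ bound with $p<\infty$. With the cubic term present, the operator is bounded on $L^p(\R^2)$ for large $p$. This is a special case of a theorem of Chen, Guo and Yang \cite{CGY23}, a multi-parameter analogue of Bourgain's circular maximal theorem \cite{Bou86}. The proofs of that theorem known to us rest on the decoupling inequality of Bourgain, Demeter and Guth \cite{BDG16}. Our purpose is to prove it from van der Corput's lemma and Bernstein's inequalities.

\medskip
Here is the statement. Throughout, $d\ge2$ is an integer and
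\begin{equation}
p_d:=2(d+1)^5.
\end{equation}
Given a smooth function $\gamma(\theta;\bfv)$ on $\R\times\R^{d-1}$ and a smooth bump function $\chi(\theta;\bfv)$, put
\begin{equation}
\cM_{\gamma,\chi}f(x,y):=\sup_{\bfv\in\R^{d-1}}\Big|\int_\R f(x-\theta,y-\gamma(\theta;\bfv))\chi(\theta;\bfv)\,d\theta\Big|.
\end{equation}
With $\bfT:=(\partial_\theta\gamma,\dots,\partial_\theta^d\gamma)^T$, the $(d-1)$-parameter cinematic curvature condition of \cite{CGY23} reads
\begin{equation}\label{cin}
\det\big[\partial_\theta\bfT,\ \partial_{v_1}\bfT,\ \dots,\ \partial_{v_{d-1}}\bfT\big]\Big|_{\theta=0,\ \bfv=0}\ne0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CGY23}}]\label{main}
Assume \eqref{cin}. There is a neighborhood of the origin, depending only on $\gamma$, such that for all $\chi$ supported in it and all $p>p_d$,
\begin{equation}
\|\cM_{\gamma,\chi}f\|_{L^p(\R^2)}\lesssim_{p,\gamma,\chi}\|f\|_{L^p(\R^2)}.
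\end{equation}
\end{theorem}

The one-parameter case $d=2$ goes back to Sogge \cite{Sog91}; see also Mockenhaupt, Seeger and Sogge \cite{MSS92}. Lee, Lee and Oh \cite{LLO25} treated families of ellipses, for which $d=3$ or $d=4$.

\medskip
Variable coefficients require no extra work. Let $\gamma$ and $\chi$ depend smoothly on $(x,y)$ as well, and put
\begin{equation}
\cM f(x,y):=\sup_{\bfv\in\R^{d-1}}\Big|\int_\R f(x-\theta,y-\gamma(x,y;\theta;\bfv))\chi(x,y;\theta;\bfv)\,d\theta\Big|.
\end{equation}
The curves of integration are the graphs of the functions
\begin{equation}
u_w(t):=y-\gamma(x,y;x-t;\bfv),\qquad w=(x,y,\bfv)\in\R^{d+1}.
\end{equation}
We assume that
\begin{equation}\label{var}
\det D_w\big(u_w(t),u_w'(t),\dots,u_w^{(d)}(t)\big)\Big|_{w=0,\ t=0}\ne0.
\end{equation}
Since $u_w^{(j)}(t)$ is the value of $(-1)^j\partial_\theta^j(y-\gamma)$ at $\theta=x-t$, this is hypothesis (H3) of \cite{CGY23}. If $\gamma$ does not depend on $(x,y)$, the $y$-column of the matrix is $(1,0,\dots,0)^T$, and expanding along it shows that \eqref{var} is equivalent to \eqref{cin}.

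\begin{theorem}[{\cite[Theorem 1.5 and the estimate after it]{CGY23}}]\label{mainvar}
Assume \eqref{var}. There is a neighborhood of the origin, depending only on $\gamma$, such that for all $\chi$ supported in it, all $p_d<p<\infty$ and all $k\ge1$,
\begin{align}
\|\cM f\|_{L^p(\R^2)}&\lesssim_{p,\gamma,\chi}\|f\|_{L^p(\R^2)},\label{bound}\\
\|\cM P_kf\|_{L^p(\R^2)}&\lesssim_{p,\gamma,\chi}2^{-\sigma k/2}\|f\|_{L^p(\R^2)},\qquad \sigma:=\frac1p\Big(1-\frac{p_d}{p}\Big).\label{decay}
\end{align}
\end{theorem}

An estimate of the form \eqref{decay} is the high frequency decay conjectured by Zahl \cite{Zah23}.

The proof in \cite{CGY23} passes through normal forms, a reduction algorithm, stationary phase and decoupling. Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCGSYZ26} recently simplified it substantially, by applying decoupling directly in the graph parametrization. We use the same parametrization, but no decoupling, square function or Kakeya estimate. Both papers obtain along the way a sharp local smoothing estimate in $L^p(\R^{d+1})$ for $p>d(d+1)$. We do not recover that estimate, and our $p_d$ is larger than $d(d+1)$. Neither point affects the theorems above, which ask only for some $p_d$ depending on $d$, or the range $p>d+1$ that follows from them by Zahl's work (Section \ref{sec:zahl}).

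\medskip
The idea is as follows. Rescale so that $f$ has frequency very close to $1$ in $y$. For each interval, we form the $\ell^p$ sum of the averages of $f$ over the graphs that can be told apart above that interval. We show that this sum hardly grows when an interval $J$ is replaced by an interval $I$ that is $K$ times longer. One graph above $J$ may branch into $K^{O(1)}$ graphs $u$ above $I$. Along these branches, $f$ is nearly one fixed function multiplied by $e^{iu(t)}$, and these exponentials are almost orthogonal. So only $\tau^{-O(1)}$ branches can have an average exceeding $\tau$ times the largest average over much shorter arcs. The other branches gain a factor $\tau^p$, which beats $K^{O(1)}$ when $p$ is large.

Several ingredients are borrowed. The use of three scales and a large exponent is modeled on the Linnik--Karatsuba proof of Vinogradov's mean value theorem, which Cook, Hughes, Li, Mudgal, Robert and Yung \cite{CHLMRY22} turned into a non-sharp decoupling inequality over $\mathbb{Q}_q$. Local smoothing for large $p$ by induction on scales originates with Wolff \cite{Wol00}. Narrowing the frequency band before iterating is a device from the decoupling theory of cones \cite{PS07,BD15}. Lemma \ref{large} is the Hal\'asz--Montgomery argument \cite{Mon69}. The description of the curves by their jets and by a non-tangency condition follows \cite{PYZ22,Zah23}. What we add is the recursion of Section \ref{sec:proof}, which acts directly on the averages.

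\medskip
\noindent{\bf Notation.}
\begin{enumerate}
\item The variables dual to $(t,y)$ are $(\xi,\eta)$, with the convention $e^{i(t\xi+y\eta)}$. The operator $P_k$ is a smooth Littlewood--Paley projection to $2^{k-1}\le|(\xi,\eta)|\le2^{k+1}$.
\item We work with Schwartz functions $f$. The maximal inequalities extend as usual: a Borel function in $L^p$ is dominated by a lower semicontinuous one of comparable norm, and monotone convergence applies.
\item We write $f^u(t):=f(t,u(t))$. For a bounded function $b$ on a compact interval $I$, we use the seminorm
\[
[b]_I:=\frac1{|I|}\sup_{I'\subset I}\Big|\int_{I'}b\Big|,
\]
where $I'$ runs over subintervals. If $I$ is cut into $n$ equal intervals $J$, and if $a\in C^1(I)$, then
\begin{equation}\label{rules}
[b]_I\le\frac1n\sum_J[b]_J,\qquad [ab]_I\le\Big(\sup_I|a|+|I|\sup_I|a'|\Big)[b]_I.
\end{equation}
The second inequality is an integration by parts.
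\item Bernstein's inequalities state that if $g\in L^p(\R^n)$, $1\le p\le\infty$, has Fourier support in $\{|\zeta|\le\lambda\}$, then $\|\partial_jg\|_p\le\lambda\|g\|_p$ and $\|g\|_\infty\lesssim\lambda^{n/p}\|g\|_p$.
\item Van der Corput's lemma \cite[Chapter VIII]{Ste93} states that if $\phi$ is smooth and real, $j\ge2$ and $|\phi^{(j)}|\ge\lambda$ on an interval, then the integral of $e^{i\phi}$ over that interval is $O_j(\lambda^{-1/j})$.
\end{enumerate}

\section{Lowering the exponent with Zahl's estimate}\label{sec:zahl}

This section repeats the interpolation in \cite[Section 2]{CGY23}. It is not used in the proofs of Theorems \ref{main} and \ref{mainvar}.

\begin{corollary}
Theorems \ref{main} and \ref{mainvar} hold for $d+1<p<\infty$, with some $\sigma=\sigma(p,d)>0$.
\end{corollary}

\begin{proof}
Let $W$ and $I_0$ be small compact neighborhoods of $w=0$ and $t=0$ on which the determinant in \eqref{var} does not vanish. The main theorem of \cite{Zah23}, with $m=d+1$ and $s=d$ in the notation there, gives
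\[
\Big\|\sup_{(y,\bfv):\,w\in W}\frac1\delta\int_{I_0}\int_0^\delta|f(t,u_w(t)-z)|\,dz\,dt\Big\|_{L^{d+1}_x}\lesssim_\epsilon\delta^{-\epsilon}\|f\|_{L^{d+1}(\R^2)}
\]
for $\epsilon>0$ and $0<\delta<1$. For $\delta=2^{-k}$, a reproducing formula in $y$ shows that
\[
|P_kf(t,y)|\lesssim\sum_{l\in\Z}(1+|l|)^{-2}\,\frac1\delta\int_0^\delta|P_kf(t,y-l\delta-z)|\,dz.
\]
Hence $\|\cM P_kf\|_{d+1}\lesssim_\epsilon2^{\epsilon k}\|f\|_{d+1}$. Interpolating with \eqref{decay} gives decay for $d+1<p<\infty$. Now sum in $k$. The low frequencies and the translation invariant case are handled as in the next section.
\end{proof}

\section{Admissible families}

\begin{definition}\label{adm}
Let $A\ge1$, and let $I_0$ be a compact interval with $|I_0|\le1/(2A)$. A family $\cU$ of smooth real functions on $I_0$ is $A$-admissible if every difference $Q$ of two members of $\cU$ satisfies
\begin{equation}\label{tan}
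\sup_{I_0}|Q^{(d)}|\le A\max_{0\le j\le d}|Q^{(j)}(t)|\qquad\text{for all }t\in I_0.
\end{equation}
\end{definition}

Multiplying $\cU$ by a real constant preserves this property. Let $I\subset I_0$ be a compact interval with left endpoint $t_I$. We partition $\cU$ into \emph{$I$-cells}, putting two functions $u$ in the same cell when their jets
\begin{equation}
\big(u(t_I),\ |I|u'(t_I),\ \dots,\ |I|^du^{(d)}(t_I)\big)
\end{equation}
lie in the same cube $\mathbf{n}+[0,1)^{d+1}$, $\mathbf{n}\in\Z^{d+1}$. Define
\begin{equation}
S_I(f):=\sum_{I\text{-cells }T}\ \sup_{u\in T}\,[f^u]_I^p,\qquad \cN_I(f):=\frac1{|I|}\int_I\int_\R|f(t,y)|^p\,dy\,dt.
\end{equation}

\begin{proposition}\label{key}
Let $p_d<p<\infty$ and $A\ge1$. There is $\kappa=\kappa(d,p,A)\in(0,1/2)$ with the following property. Let $R\ge1$, and let $\cU$ be an $A$-admissible family with $|u^{(j)}|\le R$ on $I_0$ for all $u\in\cU$ and $1\le j\le d$. If $\widehat f$ is supported in $\{|\eta-1|\le\kappa\}$, then
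\begin{equation}
S_{I_0}(f)\lesssim_{d,p,A}R^{p_d/p}\,\cN_{I_0}(f).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainvar}, assuming Proposition \ref{key}]
We begin with Theorem \ref{mainvar}. Write $\Psi_t(w):=(u_w^{(j)}(t))_{j=0}^d$. By \eqref{var}, $D\Psi_0(0)$ is invertible. On a small enough closed ball $W$ about $w=0$ and interval $I_0$ about $t=0$, the matrix $D\Psi_t(w)$ differs from $D\Psi_0(0)$ by at most half the least singular value of the latter. Therefore
\begin{equation}\label{bilip}
|\Psi_t(w)-\Psi_t(\tilde w)|\simeq|w-\tilde w|,\qquad w,\tilde w\in W,\quad t\in I_0.
\end{equation}
This implies \eqref{tan} for $\{u_w:w\in W\}$, with some $A\ge1$. After we shrink $I_0$, the family is $A$-admissible. These choices depend only on $\gamma$.

Let $\chi$ be supported so close to the origin that $\chi(x,y;x-t;\bfv)=0$ unless $w\in W$ and $t\in I_0$. Then $\cM f$ vanishes outside a fixed ball, and \eqref{rules} gives
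\begin{equation}\label{point}
\cM f(x,y)\lesssim\sup_{\bfv:\,(x,y,\bfv)\in W}[f^{u_w}]_{I_0}.
\end{equation}

Suppose first that $\widehat g$ is supported in $\{|\eta-\mu|\le\kappa|\mu|\}$, where $\mu$ is real and $|\mu|\ge1$. We apply Proposition \ref{key} to
\[
\tilde g(t,y):=g(t,y/\mu),\qquad\cU:=\{\mu u_w:w\in W\},\qquad R\simeq|\mu|.
\]
Note that $\tilde g^{\mu u_w}=g^{u_w}$ and $\|\tilde g\|_p^p=|\mu|\|g\|_p^p$. By \eqref{bilip}, the parameters $w$ for which $\mu u_w$ lies in a given $I_0$-cell form a set of diameter $O(|\mu|^{-1})$. Its projection to the $(x,y)$-plane lies in a disc of area $O(|\mu|^{-2})$. So \eqref{point} yields
\begin{equation}\label{band}
\|\cM g\|_p^p\lesssim|\mu|^{-2}S_{I_0}(\tilde g)\lesssim|\mu|^{-1+p_d/p}\|g\|_p^p=|\mu|^{-\sigma p}\|g\|_p^p.
\end{equation}

Fix $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\Pi_\ell$ have multiplier $\psi(2^{-\ell}\eta)$. For $\ell\ge0$, the dilates of a fixed smooth partition of unity split $(\Pi_{\ell+1}-\Pi_\ell)f$ into $O(1/\kappa)$ functions $g$ as above, with $|\mu|\simeq2^\ell$ and $\|g\|_p\lesssim\|f\|_p$. Summing \eqref{band}, we get
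\begin{equation}\label{high}
\|\cM(f-\Pi_\ell f)\|_p\lesssim2^{-\sigma\ell}\|f\|_p,\qquad\ell\ge0.
\end{equation}
By Bernstein's inequality in $y$ and H\"older's inequality in $t$,
\[
\cM\Pi_0f\lesssim\int_{I_0}\|\Pi_0f(t,\cdot)\|_\infty\,dt\lesssim\|f\|_p.
\]
Together with \eqref{high} for $\ell=0$, this proves \eqref{bound}.

For \eqref{decay}, we may assume $k\ge10$. Take $\ell=\lfloor k/2\rfloor$. By \eqref{high}, it remains to consider $g:=\Pi_\ell P_kf$. We have $|\xi|\ge2^{k-2}$ on the support of $\widehat g$. Thus $g=\partial_tF$, where $F$ has the same Fourier support and $\|F\|_p\lesssim2^{-k}\|f\|_p$. Since $g^u=(F^u)'-u'\,(\partial_yF)^u$, Bernstein's inequalities give
\[
[g^{u_w}]_{I_0}\lesssim\|F\|_\infty+\|\partial_yF\|_\infty\lesssim2^{k/2+2k/p-k}\|f\|_p\le2^{-k/4}\|f\|_p.
\]
As $\sigma/2<1/4$, this and \eqref{point} prove \eqref{decay}.

In Theorem \ref{main}, the case $p=\infty$ is trivial. For finite $p$, apply \eqref{bound} with the amplitude $\zeta(x,y)\chi(\theta;\bfv)$, where $\zeta$ is a bump function equal to $1$ on a small square $Z$ about the origin. On $Z$, the function $\cM_{\gamma,\chi}f$ involves only the values of $f$ in a fixed ball $B$. Hence $\|\cM_{\gamma,\chi}f\|_{L^p(Z)}\lesssim\|f\|_{L^p(2B)}$. Tile the plane by translates of $Z$, use translation invariance, and sum the $p$-th powers.
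\end{proof}

\section{Counting large averages}

Fix an $A$-admissible family $\cU$ and a compact interval $I\subset I_0$. From now on, implicit constants depend only on $d$, $p$ and $A$. Put
\begin{equation}
\|Q\|_I:=\max_{0\le j\le d}|I|^j\sup_I|Q^{(j)}|.
\end{equation}
Call a finite set $E\subset\cU$ \emph{$I$-sparse} if it meets each $I$-cell at most once. Counting unit cubes, we see that such a set satisfies
\begin{equation}\label{count}
\#\{\tilde u\in E:\|u-\tilde u\|_I\le r\}\le(4r)^{d+1},\qquad u\in\cU,\quad r\ge1.
\end{equation}

\begin{lemma}\label{geom}
Let $u,\tilde u\in\cU$ and $Q=u-\tilde u$.
\begin{enumerate}
\item[(a)] If $J\subset I$ and $u,\tilde u$ lie in the same $J$-cell, then $\inf_I|Q|\le1$ and $\|Q\|_I\lesssim(|I|/|J|)^d$.
\item[(b)] If $\inf_I|Q|\le1$, then $[e^{iQ}]_I\lesssim(1+\|Q\|_I)^{-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_j$ and $\beta_j$ be the minimum and the maximum of $|I|^j|Q^{(j)}|$ on $I$. Then $\beta_j\le\alpha_j+\beta_{j+1}$ for $j<d$. Apply \eqref{tan} at a point of $I$ where $|Q^{(d)}|$ is least. Since $A|I|\le1/2$, we obtain
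\[
\beta_d\le A\alpha_d+A|I|\max_{j<d}\beta_j\le A\alpha_d+\tfrac12\|Q\|_I.
\]
It follows that $\|Q\|_I\le\alpha_0+\dots+\alpha_{d-1}+A\alpha_d+\frac12\|Q\|_I$, and so
\begin{equation}\label{inf}
\|Q\|_I\le2A(\alpha_0+\dots+\alpha_d).
\end{equation}

In (a), evaluation at $t_J$ gives $\alpha_j\le(|I|/|J|)^j$, and we are done by \eqref{inf}.

In (b), we may assume that $\Lambda:=\|Q\|_I\ge4A$. Since $\alpha_0\le1$, inequality \eqref{inf} gives $\alpha_j\gtrsim\Lambda$ for some $1\le j\le d$. Rescale $I$ to unit length. If $j\ge2$, van der Corput's lemma gives $[e^{iQ}]_I\lesssim\Lambda^{-1/j}$. If $j=1$, integration by parts gives $[e^{iQ}]_I\le2/\alpha_1+\beta_2/\alpha_1^2\lesssim\Lambda^{-1}$.
\end{proof}

\begin{lemma}\label{large}
Let $E$ be $I$-sparse and contained in one $J$-cell, where $J\subset I$. Let $0<\tau\le1$, and let $b$ be measurable with $|b|\le1$. If $[e^{iu}b]_I>\tau$ for all $u\in E$, then
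\begin{equation}
\#E\lesssim\tau^{-q},\qquad q:=2(d^2+d+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\#E$. Choose intervals $I_u\subset I$ and unimodular constants $c_u$ with $c_u\int_{I_u}e^{iu}b>\tau|I|$. Sum over $u$ and apply the Cauchy--Schwarz inequality. Since each $I_u\cap I_{\tilde u}$ is an interval,
\[
M^2\tau^2\le\frac1{|I|}\int_I\Big|\sum_{u\in E}c_u1_{I_u}e^{iu}\Big|^2\le\sum_{u,\tilde u\in E}[e^{i(u-\tilde u)}]_I\le M(4r)^{d+1}+CM^2r^{-1/d}
\]
for every $r\ge1$ and some $C\ge1$. Here we used \eqref{count} for the pairs with $\|u-\tilde u\|_I\le r$, and Lemma \ref{geom} for the others. The choice $r=(2C\tau^{-2})^d$ lets us absorb the last term, and leaves $M\le2\tau^{-2}(4r)^{d+1}\lesssim\tau^{-q}$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:proof}

Let $K$ be a large integer, to be chosen in terms of $d$, $p$ and $A$. Until the last line of the proof, implicit constants are independent of $K$. Set
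\begin{equation}
\kappa:=K^{-2d-1},\qquad\tau:=K^{-(d+1)^3/p},
\end{equation}
and note that $K^{-1/2}\le\tau\le1$. For $n\ge0$, let $B_n\in[0,\infty]$ be the least constant such that
\begin{equation}
S_I(f)\le B_n\,\cN_I(f)
\end{equation}
for all intervals $I\subset I_0$ of length $K^{-n}|I_0|$ and all Schwartz $f$ with Fourier support in $\{|\eta-1|\le\kappa\}$. We have to bound $B_0$.

\subsection{Short intervals}

Suppose that $K^n\ge R$, so that $|I|\le1/R$. Then $|I|^j|u^{(j)}|\le1$ for $1\le j\le d$. So for each $l\in\Z$, at most $3^d$ cells consist of functions with $u(t_I)\in[l,l+1)$, and these functions satisfy $|u-l|\le2$ on $I$. By H\"older's inequality and the fundamental theorem of calculus,
\[
S_I(f)\le\frac{3^d}{|I|}\int_I\sum_{l\in\Z}\sup_{|y-l|\le2}|f(t,y)|^p\,dt\lesssim\cN_I(f)+\cN_I(\partial_yf).
\]
Bernstein's inequality now gives
\begin{equation}\label{base}
B_n\lesssim1\qquad\text{whenever }K^n\ge R.
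\end{equation}

\subsection{The recursion}

We will show that for all $n\ge0$,
\begin{equation}\label{rec}
B_n\lesssim\tau^{-q}B_{n+1}+B_{n+d+1}.
\end{equation}
Fix $I$ of length $K^{-n}|I_0|$ and $f$ as above. Cut $I$ into $K$ equal intervals $J$, and also into $K^{d+1}$ equal intervals $L$. Since $S_I(f)$ is the supremum of $\sum_{u\in E}[f^u]_I^p$ over all $I$-sparse sets $E$, it is enough to bound this sum for one such $E$.

For $m\ge0$, let $f_m:=\kappa^{-m}(\partial_y-i)^mf$. The function $y\mapsto e^{-iy}f(t,y)$ has Fourier support in $[-\kappa,\kappa]$. Its Taylor expansion and Bernstein's inequality give
\begin{equation}\label{taylor}
f(t,y+z)=e^{iz}\sum_{m\ge0}\frac{(\kappa z)^m}{m!}f_m(t,y),\qquad\|f_m(t,\cdot)\|_p\le\|f(t,\cdot)\|_p.
\end{equation}
The functions $f_m$ are bounded uniformly in $m$, and each is a Schwartz function with Fourier support in $\{|\eta-1|\le\kappa\}$. Define
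\begin{equation}
G(u):=\sup_{m\ge0}\max_L\,2^{-m}[f_m^u]_L.
\end{equation}
We call $u\in E$ \emph{light} if $[f^u]_I\le\tau G(u)$, and \emph{heavy} otherwise.

\medskip
The light functions are handled by crude counting. By Lemma \ref{geom}(a) and \eqref{count}, each $L$-cell contains $O(K^{d(d+1)^2})$ members of $E$. Also, $\sum_L\cN_L(f_m)\le K^{d+1}\cN_I(f)$ by \eqref{taylor}. Therefore
\[
\sum_{u\in E}G(u)^p\lesssim K^{d(d+1)^2}\sum_{m\ge0}2^{-mp}\sum_LS_L(f_m)\lesssim K^{(d+1)^3}B_{n+d+1}\,\cN_I(f).
\]
Since $\tau^p=K^{-(d+1)^3}$, we conclude that
\begin{equation}\label{light}
\sum_{u\text{ light}}[f^u]_I^p\lesssim B_{n+d+1}\,\cN_I(f).
\end{equation}

\begin{claim}\label{heavy}
If $K$ is large enough, then each $J$-cell contains $O(\tau^{-q})$ heavy functions.
\end{claim}

\begin{proof}[Proof of Claim \ref{heavy}]
Among the heavy functions in the cell, choose $u_0$ with the least value of $G$. Write $G_0:=G(u_0)$ and $b_m:=f_m^{u_0}$. By \eqref{rules},
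\[
[b_m]_I\le\max_L[b_m]_L\le2^mG_0.
\]
In particular $G_0>0$, because $u_0$ is heavy. Let $b$ be the step function whose value on each $L$ is the mean of $b_0$ over $L$. Then $|b|\le G_0$. The function $b_0-b$ has integral zero on each $L$, and $[b_0-b]_L\le2G_0$. A subinterval of $I$ consists of whole intervals $L$ and at most two partial ones, so
\begin{equation}\label{step}
[b_0-b]_I\le4K^{-d-1}G_0.
\end{equation}

Now let $u$ be any heavy function in the cell, and put $Q:=u-u_0$. By Lemma \ref{geom}(a), $\|Q\|_I\le N$ for some $N\simeq K^d$. By \eqref{taylor},
\[
f^u=e^{iQ}(b+h),\qquad h:=b_0-b+\sum_{m\ge1}\frac{(\kappa Q)^m}{m!}\,b_m.
\]
From \eqref{rules} we get $[Q^mb_m]_I\le(m+1)N^m2^mG_0\le(4N)^mG_0$. Since $\kappa N\lesssim K^{-d-1}$, this and \eqref{step} give
\[
[h]_I\le\big(4K^{-d-1}+e^{4\kappa N}-1\big)G_0\lesssim K^{-d-1}G_0.
\]
Using \eqref{rules} once more, we find that
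\[
[e^{iQ}h]_I\le(1+N)[h]_I\lesssim K^{-1}G_0.
\]
As $\tau\ge K^{-1/2}$, the left side is at most $\tau G_0/2$ when $K$ is large. On the other hand, $[f^u]_I>\tau G(u)\ge\tau G_0$. Hence
\[
\big[e^{iu}\cdot e^{-iu_0}b/G_0\big]_I>\tau/2.
\]
The function $e^{-iu_0}b/G_0$ is bounded by $1$ and does not depend on $u$. The claim now follows from Lemma \ref{large}.
\end{proof}

By \eqref{rules}, convexity and Claim \ref{heavy},
\[
\sum_{u\text{ heavy}}[f^u]_I^p\le\frac1K\sum_J\sum_{u\text{ heavy}}[f^u]_J^p\lesssim\frac{\tau^{-q}}K\sum_JS_J(f)\le\tau^{-q}B_{n+1}\,\cN_I(f).
\]
Adding \eqref{light} proves \eqref{rec}.

\subsection{Iteration}

We have $\tau^{-q}=K^{q(d+1)^3/p}$, and $q(d+1)^3$ is strictly less than $p_d$. So we may fix $K$, depending only on $d$, $p$ and $A$, such that Claim \ref{heavy} holds and \eqref{rec} implies
\[
B_n\le K^{p_d/p}\max(B_{n+1},B_{n+d+1}),\qquad n\ge0.
\]
Let $n_0\ge0$ be the least integer with $K^{n_0}\ge R$. Starting from $n=0$, at most $n_0$ applications of this inequality bring us to the range covered by \eqref{base}. Hence
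\[
B_0\lesssim K^{n_0p_d/p}\le(KR)^{p_d/p}\lesssim R^{p_d/p},
\]
which is Proposition \ref{key}. \qed

\end{document}
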